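\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ur}{\underline{r}}

\begin{document}
\title{Self-similar spreading of a finite population in the one-dimensional Keller--Segel model with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper deals with the Keller--Segel model for bacteria in a capillary tube,
\[
u_t=u_{xx}-\chi\Big(\frac uv v_x\Big)_x,\qquad v_t=v_{xx}-uv,
\]
on the real line, for a population of finite mass $M_0$ and finite first moment.

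It is proved that if $\chi\ge\frac23$ and the attractant is initially uniform, or more generally $(3\chi+4)v_{0x}^2\le4u_0v_0^2$, then
\[
t^{2/3}u(t^{2/3}y,t)\to\frac{\chi A^2+(3\chi+4)y^2}{9\chi^2}\,\one_{\{|y|<A\}}
\quad\text{in }L^1(\R)\text{ as }t\to\infty,\qquad A^3=\frac{27\chi^2M_0}{4(3\chi+2)}.
\]
No smallness or symmetry is assumed. The population thus spreads superdiffusively between two decelerating shock fronts, and its limit profile depends on the data only through the mass.

The corresponding result holds for the chemorepulsion system, whose inviscid part is the deposition model of T\'oth and Werner. The spreading exponent $\frac23$ itself is established for every $\chi>0$.
\end{abstract}

\section{Introduction}
Bacteria placed in a tube filled with nutrient consume it and then follow the gradient they have created (\cite{adler}). Keller and Segel described this experiment by a taxis system with logarithmic sensitivity (\cite{KS}). With linear consumption and equal diffusivities it becomes
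\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=u_{xx}-\chi\big(\frac uv v_x\big)_x,\qquad & x\in\R,\ t>0,\\[1mm]
v_t=v_{xx}-uv, & x\in\R,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\quad & x\in\R,
\end{array}\right.
\end{equation}
where $u$ is the cell density, $v$ the attractant concentration, and $\chi>0$.

The large time behavior of (\ref{KS}) and its variants is understood in several settings. Large solutions approach constant densities in bounded intervals (\cite{LPZ,TWW}), and also on the line if the density has a positive limit at infinity (\cite{LPZ2,MWZ}). Traveling fronts are stable under small perturbations (\cite{LLW}; see \cite{wang} for a survey). In these results on the line the population is infinite. The experiment instead starts from a localized inoculum, and to our knowledge the asymptotic behavior of such solutions has not been determined.

The substitution $\rho=\chi u$, $w=-\chi\ln v$, $g=\frac1\chi$ turns (\ref{KS}) into
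\begin{equation}\label{RW}
\rho_t=\rho_{xx}+(\rho w_x)_x,\qquad w_t=w_{xx}-gw_x^2+\rho .
\end{equation}
For $g=0$ this is the chemorepulsion system (\cite{CLM}) without signal decay. Under the mass-preserving scaling $x\sim t^{2/3}$ both diffusion terms are formally negligible, which for $q=-w_x$ leaves
\begin{equation}\label{hyp}
\rho_t+(\rho q)_x=0,\qquad q_t+(\rho-gq^2)_x=0 .
\end{equation}
T\'oth and Werner \cite{TW} proposed (\ref{hyp}) with $g=0$ as the hydrodynamic equation of a deposition model related to true self-repelling motion. T\'oth and Valk\'o \cite{TV} studied the whole family and singled out this scaling. The work closest to ours is that of Maggs \cite{maggs}, who found a discontinuous scaling solution for $g=0$ and observed that it agrees with particle simulations.

The question is whether this solution attracts arbitrary localized data. For scalar conservation laws, such statements follow from uniqueness of source solutions (\cite{LP}). We know of no such theory for (\ref{hyp}). Moreover, as pointed out in \cite{TV}, the convex invariant regions of (\ref{hyp}) are unbounded, strict hyperbolicity fails at vacuum, and genuine nonlinearity fails on a parabola when $g>0$.

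\medskip\noindent
{\bf Main results.}\quad We assume that
\begin{equation}\label{init}
\left\{\begin{array}{l}
0\le u_0\in C^0(\R)\cap L^\infty(\R),\quad u_0\not\equiv0,\quad\int_\R(1+|x|)u_0<\infty,\\[1mm]
0<v_0\in C^1(\R),\quad(3\chi+4)v_{0x}^2\le4u_0v_0^2 .
\end{array}\right.
\end{equation}
The second line holds for every positive constant $v_0$, which is the situation of the experiment. For such data (\ref{KS}) has a global classical solution, unique among those with $u$ and $v_x/v$ bounded on finite time intervals (Lemma \ref{l_ex}). Its asymptotic shape is as follows.

\begin{theo}\label{t1}
Let $\chi\ge\frac23$, assume (\ref{init}), and define $A>0$ by $A^3=\frac{27\chi^2}{4(3\chi+2)}\int_\R u_0$. Then, as $t\to\infty$,
\[
t^{2/3}u(t^{2/3}y,t)\to\frac{\chi A^2+(3\chi+4)y^2}{9\chi^2}\,\one_{\{|y|<A\}}\qquad\text{in }L^1(\R)
\]
and
\[
t^{-1/3}\ln v(t^{2/3}y,t)\to-\frac{(A^2-y^2)_+}{3\chi}\qquad\text{locally uniformly in }\R .
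\]
\end{theo}

The limit density is largest at the fronts $x=\pm At^{2/3}$, where it is $4(1+\frac1\chi)$ times its central value and then jumps to zero. Theorem \ref{t1} is contained in the next result, which also covers chemorepulsion. Here (\ref{init}) takes the form
\begin{equation}\label{init2}
\left\{\begin{array}{l}
0\le\rho_0\in C^0(\R)\cap L^\infty(\R),\quad M:=\int_\R\rho_0>0,\quad\int_\R(1+|x|)\rho_0<\infty,\\[1mm]
w_0\in C^1(\R),\quad(3+4g)w_{0x}^2\le4\rho_0 .
\end{array}\right.
\end{equation}

\begin{theo}\label{t2}
Let $0\le g\le\frac32$, assume (\ref{init2}), and let $A^3=\frac{27M}{4(3+2g)}$. Then as $t\to\infty$ the solution of (\ref{RW}) satisfies
\begin{align*}
t^{2/3}\rho(t^{2/3}y,t)&\to\tfrac19\big(A^2+(3+4g)y^2\big)\one_{\{|y|<A\}}&&\text{in }L^1(\R),\\
t^{1/3}w_x(t^{2/3}y,t)&\to-\tfrac23y\,\one_{\{|y|<A\}}&&\text{in }L^2(\R),\\
t^{-1/3}w(t^{2/3}y,t)&\to\tfrac13(A^2-y^2)_+&&\text{locally uniformly in }\R .
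\end{align*}
\end{theo}

The order of magnitude of the depleted zone can be found without any restriction on the sensitivity.

\begin{theo}\label{t3}
Let $g\ge0$ and assume (\ref{init2}). There are $c,C>0$, depending only on $g$ and $M$, such that $t^{-1/3}w(t^{2/3}y,t)\to0$ locally uniformly in $\{|y|\ge C\}$, and
\[
\liminf_{t\to\infty}\ \min_{|y|\le c}\ t^{-1/3}w(t^{2/3}y,t)\ge c .
\]
\end{theo}

The condition $\chi\ge\frac23$ enters through one algebraic inequality (Lemma \ref{l_mono} (ii)), and we do not claim that it is optimal. Equality of the diffusivities and the condition on $v_0$ are used throughout.

\medskip\noindent
{\bf Main ideas.}\quad After rescaling, $t\to\infty$ becomes a vanishing viscosity limit with a Dirac mass as initial datum. We show that this limit exists and identify it.

Section \ref{s2} introduces two families of bounded convex entropies, in the spirit of the kinetic formulation of gas dynamics (\cite{LPT}). They propagate \emph{lower} bounds for the Riemann invariants, an integral form of the invariant region principle of \cite{CCS}. Their derivatives with respect to the kinetic variable are the jumps of functions built from a conformal map onto a slit plane. Slit maps are known to play a similar role for reductions of the Benney equations (\cite{GT}). In Section \ref{s3} we combine this structure with compensated compactness (\cite{tartar,diperna}), using entropies with disjoint supports as in \cite{serre}. Schwarz reflection then replaces both $L^\infty$ bounds and genuine nonlinearity. The viscous errors are controlled in Section \ref{s4} by the familiar functional $\int\rho\ln\rho+\frac12\int w_x^2$ (\cite{CLM,LPZ}).

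Lower bounds fail in the vacuum, so one must know what enters the populated region through the fronts. This is the subject of Section \ref{s5}. We blow up at typical points of a front, as in \cite{vasseur}, and use the slit map to show that all entropy fluxes there are those of a single state. This gives a sharp reflection inequality for the Riemann invariants.

In Section \ref{s6} we compare the limit with self-similar solutions at equal values of $(x,w)$ rather than $(x,t)$. Bounds for Riemann invariants which involve primitives of the solution were used for gas dynamics in \cite{tsuge}. Our central observation is that in the variables $(x,w)$ the coupling of the two invariants is monotone near the self-similar family in the sense of Lemma \ref{l_mono} (ii). As a result, a self-similar lower barrier can be improved as long as its mass is less than $M$. Once the masses agree, the inequality must be an equality.

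\medskip
Throughout, $g\ge0$ is fixed, $c$ and $C$ are positive constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. For $F=(\eta,\psi)$ we write $\dv F=\eta_t+\psi_x$ and $F\cdot\nabla\Theta=\eta\Theta_t+\psi\Theta_x$. The reflection $(x,q)\mapsto(-x,-q)$ exchanges the signs $\pm$ below, and we use the mirror image of each statement freely.

\section{Riemann invariants and entropies}\label{s2}
\subsection{The state space}
Put $n=2+2g$, $\kappa=\frac1n$ and $k=\frac1{2n-1}$. For $U=(\rho,q)$ let $e=\rho-gq^2$. We study
\begin{equation}\label{visc}
\rho_t+(\rho q)_x=\eps\rho_{xx},\qquad q_t+e_x=\eps q_{xx}
\end{equation}
in the region $\C=\{q^2\le4k\rho\}$ singled out by (\ref{init2}). There
\begin{equation}\label{cone}
\tfrac34q^2\le3k\rho\le e\le\rho .
\end{equation}
Homogeneity always refers to the dilations $(\rho,q)\mapsto(\mu^2\rho,\mu q)$. For $s>0$ define
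\begin{equation}\label{f}
f^\pm(U,s)=\frac\rho s\pm qs^{n-1}+ks^{2n-1}=\frac1s\Big\{k\Big(s^n\pm\frac q{2k}\Big)^2+\rho-\frac{q^2}{4k}\Big\},
\qquad R_\pm(U)=\inf_{s>0}f^\pm(U,s).
\end{equation}
Then $U\in\C$ if and only if $R_+\ge0$ and $R_-\ge0$. On $\C$, the functions $r_\pm=R_\pm^{1/(2-\kappa)}$ are continuous and homogeneous of degree one. For $\rho>0$ define $\beta_\pm>0$ and the characteristic speeds $\lambda_\pm$ by
\[
\beta_+\beta_-=\rho,\qquad\beta_--\beta_+=(n-1)q,\qquad\lambda_\pm=q\pm\beta_\pm=\pm\frac{\beta_\mp+(n-2)\beta_\pm}{n-1}.
\]
Since $f^\pm_s=s^{-2}(s^n-\beta_\pm)(s^n+\beta_\mp)$, the infimum in (\ref{f}) is attained exactly at $s^n=\beta_\pm$, and
\begin{equation}\label{dR}
dR_\pm=\beta_\pm^{-\kappa}(d\rho\pm\beta_\pm\,dq).
\end{equation}
By homogeneity, $\beta_\pm\asymp\pm\lambda_\pm\asymp r_++r_-\asymp\sqrt\rho$ on $\C\setminus\{0\}$. We write $U\succeq\bar U$ if $r_\pm(U)\ge r_\pm(\bar U)$ for both signs. Barred quantities are evaluated at $\bar U$.

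\begin{lem}\label{l_R}
(i) If $U\succeq\bar U\ne0$, then $\rho-\bar\rho\pm\bar\beta_\pm(q-\bar q)\ge0$. In particular $\rho\ge\bar\rho$, with equality only if $U=\bar U$.\\
(ii) The map $(r_+,r_-):\C\to[0,\infty)^2$ is bijective.\\
(iii) There is $\vartheta\in(0,1)$ such that $r_-\ge\vartheta r_+$ whenever $e\ge q^2$, with equality if $e=q^2$ and $q>0$.
\end{lem}
\begin{proof}
Part (i) is the inequality $f^\pm(U,\bar\beta_\pm^\kappa)\ge f^\pm(\bar U,\bar\beta_\pm^\kappa)$, and it implies injectivity in (ii). For fixed $\rho>0$, (\ref{f}) and (\ref{dR}) show that $r_-/r_+$ decreases strictly from $\infty$ to $0$ as $q$ runs through $[-2\sqrt{k\rho},2\sqrt{k\rho}]$. With homogeneity this gives surjectivity. It also gives (iii), because $e\ge q^2$ means $q^2\le\frac\rho{1+g}$, and $\frac1{1+g}<4k$.
\end{proof}

\subsection{Two families of convex entropies}
From now on, parameters $K\ge0$ and $\xi\ge0$ are always related by $\xi=K^{2-\kappa}$. Let
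\[
\eta_K^\pm(U)=\int_0^\infty(\xi-f^\pm)_+\,ds,\qquad\psi_K^\pm(U)=\int_0^\infty(q\pm s^n)(\xi-f^\pm)_+\,ds,\qquad F_K^\pm=(\eta_K^\pm,\psi_K^\pm).
\]
On $\C$ we have $\eta_K^\pm>0$ if and only if $r_\pm<K$. These are entropy pairs compatible with the viscosity.

\begin{lem}\label{l_ent}
If $U$ is a smooth solution of (\ref{visc}) with $\rho>0$, then $\dv F_K^\pm(U)\le\eps\,\partial_x^2\eta_K^\pm(U)$ for all $K\ge0$.
\end{lem}
\begin{proof}
The function $f=f^+(U(x,t),s)$ satisfies
\begin{equation}\label{vlasov}
f_t-\eps f_{xx}+(q+s^n)f_x=\frac{q_x}s\big(s^{2n}+(n-1)qs^n-\rho\big)=sq_xf_s .
\end{equation}
Hence $h(f)_t+((q+s^n)h(f))_x-(sq_xh(f))_s\le\eps h(f)_{xx}$ for convex $h$. Take $h(f)=(\xi-f)_+$, which has compact support in $s\in(0,\infty)$, and integrate in $s$.
\end{proof}

For $\eps=0$ the same calculation shows that $r_\pm$ is constant along $\lambda_\pm$-characteristics, and that
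\begin{equation}\label{pair}
d\psi_K^\pm=\partial_\rho\eta_K^\pm\,d(\rho q)+\partial_q\eta_K^\pm\,de .
\end{equation}
As no upper bound for $\rho$ will be available, we need estimates on all of $\C$. Where $\eta_K^+>0$ we write $\lambda_K=\psi_K^+/\eta_K^+$.

\begin{lem}\label{l_bd}
For $K>0$ we have $\eta_K^+(U)\to0$ as $\rho\to\infty$ in $\C$. With $C=C(g)$, the following hold on $\C$:
\begin{gather}
\eta_K^+\le CK^2,\qquad\sqrt\rho\,|\partial_\rho\eta_K^+|+|\partial_q\eta_K^+|\le C(K+\sqrt\rho),\label{b1}\\
\max\{q,-CK\}\le\lambda_K\le C(K+\sqrt\rho),\qquad e-q\lambda_K\ge3k\rho-CK^2,\label{b2}\\
|\eta_K^\pm(U)-\eta_K^\pm(0)|\le CK\sqrt\rho,\qquad|\psi_K^\pm(U)-\psi_K^\pm(0)|\le CK\rho .\label{b3}
\end{gather}
Moreover there are $b_0,b_1,b_2>0$ such that $F_K^\pm(0)=(b_1K^2,\pm b_2K^3)$ and, for fixed $U\in\C$,
\begin{equation}\label{b4}
F_K^\pm(U)-F_K^\pm(0)=\mp b_0K\,(q,e)-2\ln K\,(\rho,\rho q)+O(1)\qquad\text{as }K\to\infty .
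\end{equation}
\end{lem}
\begin{proof}
The functions $\eta_K^+$ and $\psi_K^+$ are jointly homogeneous in $(K,U)$, of degrees $2$ and $3$. So let $K=1$. The set $\{f^+<1\}$ is empty or an interval $(s_1,s_2)$, on which
\[
k\Big(s^n+\frac q{2k}\Big)^2+\Big(\rho-\frac{q^2}{4k}\Big)<s .
\]
Thus $s^n\le C(1+\sqrt\rho)$. For large $\rho$ it follows that $q=-(2+o(1))\sqrt{k\rho}$ and $|s^n+\frac q{2k}|\le C\rho^{\kappa/4}$. Then $s_2-s_1\le C\rho^{(3\kappa-2)/4}\to0$, and $q<0<q+s^n$ because $\frac1{2k}\ge\frac32$. This proves the decay, the first bound in (\ref{b1}), and (\ref{b2}).

Next, $\partial_\rho\eta_1^+=-\ln(s_2/s_1)$ and $\partial_q\eta_1^+=-(s_2^n-s_1^n)/n$. The former is bounded when $\rho$ stays away from zero. As $\rho\to0$ we have $s_1/\rho\to1$ and $s_2=k^{-k}+O(\sqrt\rho)$, so $\partial_\rho\eta_1^+=\ln\rho+O(1)$ and $\partial_q\eta_1^+=-b_0+O(\sqrt\rho)$. This completes (\ref{b1}). Integrating along $\mu\mapsto(\mu^2\rho,\mu q)$ and using (\ref{pair}), we find for small $\rho$ that
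\[
\eta_1^+(U)-\eta_1^+(0)=-b_0q+\rho\ln\rho+O(\rho),\qquad\psi_1^+(U)-\psi_1^+(0)=-b_0e+\rho q\ln\rho+O(\rho^{3/2}).
\]
Together with (\ref{b1}), (\ref{b2}) and scaling, this gives (\ref{b3}) and (\ref{b4}).
\end{proof}

\subsection{A conformal representation}
Let $\mathbb H$ be the upper half-plane, $\omega_+=1$ and $\omega_-=\exp(-i\pi\kappa)$. Using principal powers, set
\[
Z_U(\beta)=\beta^{-\kappa}(\rho+q\beta+k\beta^2),\qquad\beta\in\overline{\mathbb H}\setminus\{0\}.
\]
Then $Z_U(\pm s^n)=\omega_\pm f^\pm(U,s)$, so this one function contains both families.

\begin{lem}\label{l_conf}
For $U\in\C\setminus\{0\}$, $Z_U$ maps $\mathbb H$ conformally onto the complement $\Omega_U$ of the two slits $\omega_\pm[R_\pm,\infty)$.
\end{lem}
\begin{proof}
For $z\in\Omega_U$ apply the argument principle to $Z_U-z$ on $\mathbb H\cap\{\delta<|\beta|<\frac1\delta\}$. As $\delta\to0$, the two semicircles contribute $(2-\kappa)\pi$ and $\kappa\pi$. The real segments contribute $o(1)$, since their images run along a slit and back. So $z$ has exactly one preimage in $\mathbb H$.

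A point of a slit has a neighborhood covered by the images of arbitrarily small closed half-discs around its real preimages. If it also had a preimage in $\mathbb H$, then by openness some points of $\Omega_U$ would have two.
\end{proof}

Let $B(\cdot,U)$ be the inverse map. It is holomorphic in the sectors $\Sigma_1=\{0<\arg z<(2-\kappa)\pi\}$ and $\Sigma_2=\{-\kappa\pi<\arg z<0\}$, and extends continuously to the closure of each. For $U=0$ put $B=(z/k)^{1/(2-\kappa)}$ in $\Sigma_1$ and $B=0$ in $\Sigma_2$.

If $\xi>R_\pm$ and $\{f^\pm<\xi\}=(s_1,s_2)$, the limit of $B$ at $\omega_\pm\xi$ is $\pm s_2^n$ from $\Sigma_1$ and $\pm s_1^n$ from $\Sigma_2$. If $\xi\le R_\pm$, the two limits agree. Since $|Z_U(\beta)|\ge\frac k2|\beta|^{2-\kappa}$ for $|\beta|\ge C\sqrt\rho$, and $s_1^n\le\beta_\pm$, we have
\begin{equation}\label{B}
|B(z,U)|\le C\big(\sqrt\rho+|z|^{1/(2-\kappa)}\big),\qquad|B(\xi-i0,U)|\le C\sqrt\rho .
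\end{equation}
Define $S=B^\kappa$ and $H=(q+\frac B{n+1})S$. Writing $[\,\cdot\,]$ for the limit from $\Sigma_1$ minus the limit from $\Sigma_2$, we obtain
\begin{equation}\label{jump}
\omega_\pm\,[(S,H)](\omega_\pm\xi)=\partial_\xi F_K^\pm .
\end{equation}
We also introduce the conjugate pairs
\[
\hat F_K^\pm=(\hat\eta_K^\pm,\hat\psi_K^\pm):=\im\big(\omega_\pm(S,H)(\omega_\pm\xi)\big),
\]
which are the same from either side. They vanish where $r_\pm\le K$, and $\hat\eta_K^+>0$ where $r_+>K$. By (\ref{B}),
\begin{equation}\label{hat}
|\hat\eta_K^\pm|\le C\rho^{\kappa/2},\qquad|\hat\psi_K^\pm|\le C\rho^{(1+\kappa)/2}\qquad\text{uniformly in }K .
\end{equation}
Linear identities for the convex entropies pass to the conjugate ones.

\begin{lem}\label{l_tr}
Let $\mathcal L(\eta,\psi)=\int\eta\,d\pi_1+\int\psi\,d\pi_2$, where $\pi_1,\pi_2$ are real measures on $\C$ with $\int(1+\sqrt\rho)\,d|\pi_1|+\int(1+\rho)\,d|\pi_2|<\infty$. If $\mathcal L(F_K^\pm)=0$ for all $K>0$ and both signs, then $\mathcal L(\hat F_K^\pm)=0$ for all $K>0$.
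\end{lem}
\begin{proof}
By (\ref{B}), $G(z)=\mathcal L(S(z,\cdot),H(z,\cdot))$ is holomorphic in each sector, continuous up to its boundary, and of polynomial growth. By (\ref{jump}) it has no jumps. So it is entire, and hence a polynomial. Thus $\mathcal L(\hat F_K^\pm)=\im(\omega_\pm G(\omega_\pm\xi))$ is a polynomial in $\xi$. It tends to zero as $\xi\to\infty$, by (\ref{hat}) and dominated convergence, and therefore vanishes.
\end{proof}

\section{A compactness criterion}\label{s3}
The next lemma will be used twice, for the rescaled solutions and for blow-ups at the fronts. We rely on the following form of the div-curl lemma (\cite{CDM}). Suppose that on a ball $X_j\rightharpoonup X$ and $Y_j\rightharpoonup Y$ in $L^2$, that $X_j\cdot Y_j$ is equi-integrable, and that $\dv X_j$ and $\operatorname{curl}Y_j$ converge strongly in $(W_0^{1,\infty})^\star$. Then $X_j\cdot Y_j\to X\cdot Y$ in distributions.

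\begin{lem}\label{l_cc}
Let $Q\subset\R^2$ be open, and let $U_j:Q\to\C$ be measurable with $\rho_j$ bounded in $L^1_{loc}(Q)$. Suppose that for each $K>0$ and each sign, $\dv F_K^\pm(U_j)\le\partial_xh_j$ with some $h_j\to0$ in $L^1_{loc}(Q)$. Then along a subsequence $U_j\to U$ a.e., and $F_K^\pm(U_j)\to F_K^\pm(U)$ in $L^1_{loc}(Q)$.
\end{lem}
\begin{proof}
By Lemma \ref{l_bd}, $\eta_K^\pm(U_j)$ is bounded in $L^\infty$ and $\psi_K^\pm(U_j)$ in $L^2_{loc}$. The nonnegative measures $\partial_xh_j-\dv F_K^\pm(U_j)$ are therefore locally bounded, and $\dv F_K^\pm(U_j)$ is locally precompact in $(W_0^{1,\infty})^\star$.

Pass to a subsequence generating a Young measure. At a.e.\ point this is a probability measure $\nu$ on $\C$, with mean $\av\cdot$, such that $\av\rho<\infty$. By the div-curl lemma,
\begin{equation}\label{tartar}
\av{\eta\psi'-\psi\eta'}=\av\eta\av{\psi'}-\av\psi\av{\eta'}
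\end{equation}
for any two of the pairs $F_K^\pm$, first for rational $K$ and then by continuity. By Lemma \ref{l_tr}, (\ref{tartar}) remains true for $(\eta',\psi')=\hat F_{K'}^+$.

Suppose that $r_+$ has $\nu$-essential infimum $K_0$ and supremum $K_1\in(K_0,\infty]$. For $K_0<K\le K'<K_1$, the pairs $F_K^+$ and $\hat F_{K'}^+$ are nowhere both nonzero, while $\av{\eta_K^+}$ and $\av{\hat\eta_{K'}^+}$ are positive. So (\ref{tartar}) yields one number $\lambda$ with
\[
\av{\psi_K^+-\lambda\eta_K^+}=0=\av{\hat\psi_K^+-\lambda\hat\eta_K^+}\qquad\text{for }K_0<K<K_1 .
\]
The second identity holds trivially for $K\ge K_1$.

Consider $G(z)=\av{H-\lambda S}$. Its boundary values on $(\xi_0,\infty)$ from both sectors are real, so by Schwarz reflection both are real-analytic there. They agree on $(\xi_0,\xi_1)$ by (\ref{jump}), and hence on $(\xi_0,\infty)$. Using (\ref{jump}) again, $\av{\psi_K^+-\lambda\eta_K^+}=0$ for all $K>K_0$. This is impossible, since by (\ref{b3}) this quantity equals $b_2K^3+O(K^2)$.

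So $r_+$ is $\nu$-a.e.\ constant, and likewise $r_-$. By Lemma \ref{l_R} (ii), $\nu$ is a Dirac mass, and the claim follows.
\end{proof}

\section{The rescaled solutions and their limits}\label{s4}
\subsection{Global existence and a dissipation estimate}
The entropies with $K=0$ keep the solution in $\C$, and this already implies global existence.

\begin{lem}\label{l_ex}
Under (\ref{init2}), the system (\ref{RW}) has a unique global classical solution with $U=(\rho,-w_x)$ bounded on finite time intervals. It satisfies $U\in\C$, $\int_\R\rho=M$, and $\rho>0$ for $t>0$.
\end{lem}
\begin{proof}
The usual contraction argument solves (\ref{visc}) with $\eps=1$ locally, with $\rho\in L^1((1+|x|)dx)\cap L^\infty$ and $q\in L^2\cap L^\infty$. The solution is unique among bounded ones, is smooth with $\rho>0$ for $t>0$, conserves mass, and continues as long as it is bounded. The function $w$ is recovered from $w_t=w_{xx}+e$.

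By (\ref{f}), $\eta_0^\pm\le Cq^2$ and $|\psi_0^\pm|\le C|q|^3$ whenever $\rho\ge0$. So Lemma \ref{l_ent} shows that $\int_\R\eta_0^\pm$ is nonincreasing. It vanishes initially, whence $U\in\C$ and $\|q\|_{L^2}^2\le4kM$. Duhamel's formula now gives
\[
\|\rho(t)\|_{L^\infty}\le\|\rho_0\|_{L^\infty}+C\int_0^t(t-s)^{-3/4}\|\rho(s)\|_{L^\infty}\,ds .
\]
By Gronwall's lemma $\rho$, and with it $q$, is bounded on finite time intervals.
\end{proof}

The total dissipation grows at most logarithmically.

\begin{lem}\label{l_en}
The function $I(t)=\int_\R(\frac{\rho_x^2}\rho+q_x^2)$ satisfies $J(t):=\int_0^tI\le C\ln(2+t)$, with $C$ depending on the data.
\end{lem}
\begin{proof}
Test (\ref{visc}) with $\ln\rho$ and $q$, using the usual truncations. The mixed terms $\pm\int q\rho_x$ cancel, so
\[
\int_\R\rho\ln\rho+\frac12\int_\R q^2+J(t)\le C .
\]
Let $N(t)=\int_\R\sqrt{1+x^2}\,\rho$. Since
\begin{equation}\label{sup}
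\|\rho\|_{L^\infty}\le\|\rho_x\|_{L^1}\le\sqrt{MI},
\end{equation}
we have $N'\le M+\int\rho|q|\le C(1+I)$. The inequality $\rho\ln\rho\ge\rho\ln\phi-\phi$, with $\phi=L^{-1}\exp(-|x|/L)$ and $L=1+N$, gives $\int\rho\ln\rho\ge-M\ln(1+N)-3$. Hence $J\le C\ln(2+t+J)$, which implies the claim.
\end{proof}

\subsection{Passage to the limit}
For $\eps\in(0,1)$ define
\[
(\rho_\eps,q_\eps,w_\eps)(x,t)=(\eps^{-2}\rho,\eps^{-1}q,\eps w)(\eps^{-2}x,\eps^{-3}t),\qquad m_\eps(x,t)=\int_{-\infty}^x\rho_\eps(y,t)\,dy .
\]
Then $U_\eps$ solves (\ref{visc}), takes values in $\C$ and has mass $M$. Also $w_{\eps t}=\eps w_{\eps xx}+e_\eps$ and $m_{\eps t}=\eps\rho_{\eps x}-\rho_\eps q_\eps$. The rescaled dissipation satisfies $\eps\int_0^tI_\eps=J(\eps^{-3}t)$, so $\eps\int_0^t\sqrt{I_\eps}\to0$. By (\ref{sup}) and (\ref{b1}),
\begin{equation}\label{err}
\eps\rho_{\eps x}\to0,\qquad\eps\rho_\eps^2\to0,\qquad\eps\,\partial_x\eta_K^\pm(U_\eps)\to0\qquad\text{in }L^1_{loc}(\R\times[0,\infty)).
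\end{equation}
From here on, symbols without the index $\eps$ denote a limit as in the following lemma.

\begin{lem}\label{l_lim}
Every sequence $\eps\to0$ has a subsequence along which $U_\eps\to U$ a.e., $\rho_\eps\to\rho$ in $L^1_{loc}(\R\times[0,\infty))$, $w_\eps\to w$ locally uniformly, and $m_\eps\to m$ weakly-$\star$ in $L^\infty$. The limit satisfies
\[
\dv F_K^\pm(U)\le0,\qquad w_t=e,\qquad w_x=-q,\qquad m_x=\rho,\qquad0\le m\le M,\qquad0\le w\le Ct^{1/3},
\]
with $C=C(g,M)$.
\end{lem}
\begin{proof}
Lemmas \ref{l_ent} and \ref{l_cc} and (\ref{err}) give a.e.\ convergence and the entropy inequalities. Since $\|w_{\eps x}\|_{L^2}^2\le4kM$ and $\|e_\eps\|_{L^1}\le M$, mollification in $x$ at scale $h$ shows that
\[
|w_\eps(x,t)-w_\eps(x,s)|\le C\sqrt h+C|t-s|(h^{-1}+\eps h^{-3/2}).
\]
With $h=|t-s|^{2/3}+(\eps|t-s|)^{1/2}$ this is at most $C|t-s|^{1/3}+C(\eps|t-s|)^{1/4}$. As $w_{0x}\in L^2$, we have $w_0=o(|x|^{1/2})$, so $w_\eps(\cdot,0)\to0$ locally uniformly. The Arzel\`a--Ascoli theorem yields a limit $w$ with $|w|\le Ct^{1/3}$ and $w_x=-q$.

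By Fatou's lemma, $w_t=e+d$ with a measure $d\ge0$ which is finite on each strip $\R\times(0,t)$. Divide both entropy inequalities by $K$ and let $K\to\infty$. By (\ref{b3}) and (\ref{b4}) this gives $q_t+e_x=0$. Thus $d$ is independent of $x$, and therefore $d=0$. Scheff\'e's lemma now gives $e_\eps\to e$ in $L^1_{loc}$. By (\ref{cone}) and the mass bound, the same holds for $\rho_\eps$, up to $t=0$.
\end{proof}

The entropies $\eta_K^+$ travel faster than the cells, so we may weight them by decreasing functions of $m$. Let $\theta\in C^2([0,M])$ be nonnegative and nonincreasing. With $\theta=\theta(m_\eps)$ and $(\eta,\psi)=F_K^+(U_\eps)$,
\begin{equation}\label{weight}
\dv(\theta F_K^+)\le\theta'\rho_\eps(\psi-q_\eps\eta)+\eps\big\{(\theta\eta)_{xx}-2(\theta'\rho_\eps\eta)_x+(2\theta'\rho_{\eps x}+\theta''\rho_\eps^2)\eta\big\}.
\end{equation}
The first term on the right is nonpositive by (\ref{b2}). The second tends to zero in distributions, up to $t=0$, by (\ref{err}).

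Note also that if $F\in L^\infty\times L^2_{loc}$ and $\dv F\le0$, then by mollification $\iint F\cdot\nabla\Theta\ge0$ for all compactly supported $\Theta\ge0$ with $\Theta_t\in L^1$ and $\Theta_x\in L^2$. In particular, $\Theta$ may depend on $w$ in a Lipschitz way. This gives a first lower bound.

\begin{lem}\label{l_ol}
There is $C_0=C_0(g)$ with the following property. If $x_0,t_0\ge0$ and $m=M$ a.e.\ in $(x_0,\infty)\times(0,t_0)$, then for every $K>0$,
\[
r_+\ge K\qquad\text{a.e.\ in }\{m<M\}\cap\Big\{x>x_0+C_0K(t-t_0)_++\frac wK\Big\}.
\]
\end{lem}
\begin{proof}
We may assume $x_0>0$. Take $\theta=M-m_\eps$ in (\ref{weight}), and note that $m_\eps(x,0)\to M$ for $x>0$. Then $(M-m)F_K^+$, extended by zero to $t<0$, has nonpositive divergence in $\{x>0\}$. Test with the function which for $t\ge0$ equals
\[
\Theta=\Big(x-x_0-C_0K(t-t_0)_+-\frac wK\Big)_+\,(L-x-C_0Kt)_+ .
\]
Times $t<t_0$ do not contribute. For $t>t_0$, apply $\partial_t+\lambda_K\partial_x$ to the two brackets. If $C_0$ is large, (\ref{b2}) gives
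\[
\lambda_K-C_0K-\frac{e-q\lambda_K}K\le-K\qquad\text{and}\qquad-\lambda_K-C_0K\le0 .
\]
So $(M-m)\eta_K^+=0$ a.e.\ in $\{\Theta>0\}$. Now let $L\to\infty$.
\end{proof}

\subsection{The spreading rate. Proof of Theorem \ref{t3}}
Since the mass is finite, the lower bound just obtained confines the population.

\begin{lem}\label{l_supp}
We have $\int_\R\rho(\cdot,t)=M$ for a.e.\ $t$, and $m_\eps\to m$ in $L^1_{loc}$. Moreover
\begin{equation}\label{HL}
w(y,s)\le w(x,t)+\frac{(x-y)^2}{3(t-s)}\qquad\text{for }x,y\in\R,\ 0\le s<t,
\end{equation}
and with constants depending only on $g$ and $M$,
\begin{equation}\label{spread}
w=0\ \text{ for }|x|\ge Ct^{2/3},\qquad w\ge ct^{1/3}\ \text{ for }|x|\le ct^{2/3}.
\end{equation}
\end{lem}
\begin{proof}
Apply Lemma \ref{l_ol} with $x_0=t_0=0$ and rational $K\asymp t^{-1/3}$. It gives $\rho\ge ct^{-2/3}$ a.e.\ where $m<M$ and $x>Ct^{2/3}$. As $m_x=\rho$, we get $m=M$ for $x\ge Ct^{2/3}$ with a larger $C$. By symmetry, $m=0$ for $x\le-Ct^{2/3}$. So no mass is lost, $\rho_\eps\to\rho$ in $L^1(\R\times(0,t))$, and $m_\eps\to m$ strongly. The first part of (\ref{spread}) follows from $w_t=e$.

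By (\ref{cone}), $w_t+\lambda w_x\ge-\lambda^2/3$ for all $\lambda\in\R$, which gives (\ref{HL}). Since $\int_\R w(\cdot,s)\ge3kMs$, there is $y$ with $|y|\le Cs^{2/3}$ and $w(y,s)\ge cs^{1/3}$. The second part of (\ref{spread}) follows from (\ref{HL}) with $t=Ns$, $|x|\le s^{2/3}$ and a large fixed $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $\eps=t^{-1/3}$, the function in the statement is $w_\eps(y,1)$. By Lemma \ref{l_lim} this family is locally precompact, and every limit obeys (\ref{spread}) with the same constants.
\end{proof}

\section{Reflection of the Riemann invariants at the fronts}\label{s5}
\subsection{Geometry of the populated region}
Let $D=\{w>0\}$ and $\Gamma_\pm=\partial D\cap\{\pm x>0\}$. Since $\nabla w=0$ a.e.\ in $\{w=0\}$, we have $U=0$ a.e.\ outside $D$. For $z\in\overline D$ let $\ur_\pm(z)$ be the essential lower limit of $r_\pm$ at $z$ from within $D$. These functions are lower semicontinuous.

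\begin{lem}\label{l_geo}
There is a nondecreasing, locally Lipschitz function $T$ on $(0,\infty)$ with $D\cap\{x>0\}=\{t>T(x)\}$. On $\Gamma_+$ we have $\ur_+\ge ct^{-1/3}$, and $\ur_+(x,T(x))=\infty$ if $T'(x)=0$. Furthermore, for all $K>0$,
\begin{equation}\label{out}
\dv(F_K^+\one_D)\le0\qquad\text{in }\{t>0\}\setminus\Gamma_- .
\end{equation}
\end{lem}
\begin{proof}
The function $X(t)=\sup\{x:w(x,t)>0\}$ is nondecreasing and lower semicontinuous, and $X(t)\asymp t^{2/3}$. For a.e.\ $t$, the identity $m(x,t)=M$ holds exactly when $U(\cdot,t)=0$ on $(x,\infty)$, and hence exactly when $w(\cdot,t)=0$ there. So $\{m<M\}=\{x<X(t)\}$ up to a null set.

Let $x_1,t_1>0$ and $w(x_1,t_1)=0$. By Lemma \ref{l_ol} with $x_0=t_0=0$ and continuity of $w$, $\rho$ has a positive lower bound a.e.\ in $\{x<X(t)\}$ near $(x_1,t_1)$. Since $w_t=e$ and $w\ge0$, this rules out $x_1<X(t_1)$. Thus $D\cap\{x>0\}=\{0<x<X(t)\}$, which is the region above the graph of a nondecreasing function $T$. The same lower bound gives $|w_x|\le Cw_t$ a.e.\ near each point of $\Gamma_+$, so $T$ is locally Lipschitz.

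Put $T(0)=0$, and apply Lemma \ref{l_ol} with $0\le x_0<x_1$ and $t_0=T(x_0)$. It shows that $\ur_+(x_1,T(x_1))\ge K$ whenever $x_1-x_0>C_0K(T(x_1)-T(x_0))$. Both claims on $\ur_+$ follow.

Finally, as $m_\eps\to m$ strongly, (\ref{weight}) gives $\dv(\theta(m)F_K^+)\le0$ for every admissible $\theta$. Letting $\theta\uparrow\one_{[0,M)}$ yields (\ref{out}).
\end{proof}

\subsection{Boundary fluxes in a half-plane}
It remains to control the flux of $\eta_K^-$ into $D$ through $\Gamma_+$. We first treat the situation that arises after blow-up. Fix $p>0$, let $P=\{t>px\}$, and let $\sigma$ be the measure $dx$ on $\partial P$. Two conserved quantities with disjoint supports cannot both cross $\partial P$ at a constant nonzero rate.

\begin{lem}\label{l_nc}
Let $F_1\in L^\infty\times L^2_{loc}$ and $F_2\in L^2_{loc}\times L^1_{loc}$ be fields on $\R^2$ which vanish outside $P$. If $|F_1||F_2|=0$ a.e.\ and $\dv F_i=\alpha_i\sigma$ with constants $\alpha_i$, then $\alpha_1\alpha_2=0$.
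\end{lem}
\begin{proof}
Otherwise we may assume $\alpha_1=\alpha_2=1$. Then $F_1-F_2=(\Pi_x,-\Pi_t)$ for some $\Pi\in W^{1,1}_{loc}(\R^2)$ vanishing outside $P$, and $F_1\cdot\nabla\Pi=0$ a.e. Let $\zeta\in C_c^\infty(\R^2)$, and let $\theta\in C_c^\infty(\R)$ with $\theta(0)=1$. Mollify $\Pi$ with kernels supported in $P$, so that the mollified functions $\Pi_j$ vanish on $\partial P$. Test $\dv F_1=\sigma$ with $\zeta\theta(\Pi_j/\delta)$. Since $F_1\cdot\nabla\Pi_j\to0$ in $L^1_{loc}$, we obtain
\[
\iint\theta(\Pi/\delta)\,F_1\cdot\nabla\zeta=-\int\zeta\,d\sigma .
\]
As $\delta\to0$, the left side tends to the integral of $F_1\cdot\nabla\zeta$ over $\{\Pi=0\}$. On this set $F_1=F_2$ a.e., so $F_1=0$. This is a contradiction, since $\zeta$ was arbitrary.
\end{proof}

Applied to $F_K^\pm$ and $\hat F_{K'}^\pm$, this forces all boundary fluxes to be those of one state. Write $N_K^\pm=\eta_K^\pm-p\psi_K^\pm$.

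\begin{lem}\label{l_half}
Let $U:P\to\C$ be measurable, with $r_+\ge r_0>0$ a.e.\ and $\int_0^h\rho(x,px+\tau)\,d\tau\le Ch$ for a.e.\ $x$ and all $h>0$. Suppose that for all $K>0$ and both signs,
\[
\dv(F_K^\pm(U)\one_P)=\alpha_K^\pm\sigma\qquad\text{with constants }\alpha_K^\pm\le N_K^\pm(0).
\]
Then $\alpha_K^-=0$ for $K\le\vartheta r_0$.
\end{lem}
\begin{proof}
\emph{Step 1: thresholds.} Test with $L^{-1}\zeta(x/L)(1-t+px)_+$, where $0\le\zeta\in C_c^\infty(\R)$ and $\int\zeta=1$. This shows that $\alpha_K^\pm=\int N_K^\pm\,d\nu_L+O(\frac1L)$, where $\nu_L$ is the law of $U$ under the probability density $L^{-1}\zeta(x/L)\one_{\{0<t-px<1\}}$. The moments $\int\rho\,d\nu_L$ are bounded. So there is a probability measure $\nu$ on $\C$ with
\[
\av\rho<\infty\qquad\text{and}\qquad\alpha_K^\pm=\av{N_K^\pm}.
\]
For $\phi\in C_c^\infty(\R^2)$, apply Lemma \ref{l_tr} to
\[
\mathcal L(\eta,\psi)=\iint_P\big(\eta(U)\phi_t+\psi(U)\phi_x\big)+\av{\eta-p\psi}\int\phi\,d\sigma .
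\]
We get $\dv(\hat F_K^\pm\one_P)=\hat\alpha_K^\pm\sigma$ with $\hat\alpha_K^\pm=\av{\hat\eta_K^\pm-p\hat\psi_K^\pm}$. By Lemma \ref{l_nc} and (\ref{hat}), $\alpha_K^\pm\hat\alpha_{K'}^\pm=0$ for $K\le K'$. By (\ref{b3}),
\begin{equation}\label{asy}
\alpha_K^\pm=b_1K^2\mp pb_2K^3+O(K).
\end{equation}
Hence $K_\pm:=\inf\{K>0:\alpha_K^\pm\ne0\}$ is finite. We have $K_+\ge r_0$ and
\begin{equation}\label{thr}
\alpha_K^\pm=0\ \text{ for }K\le K_\pm,\qquad\hat\alpha_K^\pm=0\ \text{ for }K>K_\pm .
\end{equation}

\emph{Step 2: identification of the fluxes.} Let $\bar U\ne0$ be the state with $\bar r_\pm=K_\pm$, and let $G(z)=\av{S-pH}$. By (\ref{jump}) and the first part of (\ref{thr}), $G$ is holomorphic in $\Omega_{\bar U}$. By Lemma \ref{l_conf},
\[
\Psi(\beta)=\beta^{-\kappa}G(Z_{\bar U}(\beta))
\]
is holomorphic in $\mathbb H$ and continuous up to $\R\setminus\{0\}$. It is real there by the second part of (\ref{thr}), so it extends by reflection to $\mathbb C\setminus\{0\}$.

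By (\ref{B}), $|G(z)|\le C(1+|z|)^{(1+\kappa)/(2-\kappa)}$, and this exponent is at most one. Thus $\Psi=O(|\beta|)$ at infinity and $\Psi=O(|\beta|^{-1})$ at zero. As $\beta\downarrow0$ along the real axis, $G$ is evaluated from $\Sigma_2$, and the second bound in (\ref{B}) gives $\Psi=O(\beta^{-\kappa})$. So there is no pole at zero, and $\Psi$ is affine with real coefficients. Equivalently, $G=c_1S(\cdot,\bar U)-c_2H(\cdot,\bar U)$ with $c_1,c_2\in\R$.

Taking jumps and integrating in $\xi$ gives $\alpha_K^\pm=c_1\eta_K^\pm(\bar U)-c_2\psi_K^\pm(\bar U)$. Comparison with (\ref{asy}) shows $c_2=p$ and $c_1=1$. Thus $\alpha_K^\pm=N_K^\pm(\bar U)$.

\emph{Step 3: jump relations.} By the hypothesis and (\ref{b4}), for both signs,
\[
\mp b_0K(\bar q-p\bar e)-2\bar\rho(1-p\bar q)\ln K+O(1)\le0\qquad\text{as }K\to\infty .
\]
Hence $\bar q=p\bar e$ and $p\bar q\le1$, so $\bar q^2\le\bar e$. Lemma \ref{l_R} (iii) gives $K_-\ge\vartheta K_+\ge\vartheta r_0$, and (\ref{thr}) completes the proof.
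\end{proof}

\subsection{The reflection inequality}
We now return to the curved front.

\begin{lem}\label{l_refl}
Let $Q\subset\{x>0,\,t>0\}$ be open, let $K>0$, and suppose that $\vartheta\ur_+\ge K$ on $\Gamma_+\cap Q$. Then $\dv(F_K^-\one_D)\le0$ in $Q$.
\end{lem}
\begin{proof}
Let $F=(\eta,\psi)$ be any of the fields $F_{K'}^\pm(U)$, and let $\mu=-\dv F\ge0$. For $\zeta\in C_c^\infty(Q)$, testing with $\zeta\min\{w/\delta,1\}$ gives
\[
\dv(F\one_D)=-\mu|_D+\Xi,\qquad\Xi(\zeta)=\lim_{\delta\to0}\frac1\delta\iint_{\{0<w<\delta\}}\zeta\,(e\eta-q\psi).
\]
Near each point of $\Gamma_+$, $\rho$ is bounded below in $D$, so $|e\eta-q\psi|\le Ce\eta$ by (\ref{b2}). Also $\int\one_{\{0<w<\delta\}}e\,dt\le\delta$ for a.e.\ $x$. Therefore $\Xi$ is a measure $\alpha(x)\,dx$ on $\Gamma_+$, and locally $|\alpha|$ is at most a constant times the essential upper limit of $\eta$ from within $D$. By approximation from below we may assume that $K$ is rational. We must show that $\alpha=0$ a.e.\ for $F=F_K^-$.

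Where $T'=0$, this follows from $\ur_+=\infty$ and the decay of $\eta$ as $\rho\to\infty$.

Now let $p=T'(x_1)>0$ and $z_1=(x_1,T(x_1))\in Q$. Discarding a null set, we may assume that for all rational $K'$ and both signs, $x_1$ is a Lebesgue point of $\alpha$ and $\mu(D\cap B_h(z_1))=o(h)$. The latter holds a.e.\ by differentiation of measures, since $\mu|_D$ does not charge $\Gamma_+$.

Put $U^h(z)=U(z_1+hz)$ and $w^h(z)=w(z_1+hz)/h$. For $\tau>0$, (\ref{HL}) gives
\[
w^h(x,px+\tau)\le w^h\Big(x+\frac{3\tau}p,\,px+2\tau\Big)+\frac{3\tau}{p^2}=\frac{3\tau}{p^2}
\]
for small $h$, locally uniformly in $x$, because the second point lies strictly below $\partial P$. Since $w^h_t=e^h$, the densities $\rho^h$ are bounded in $L^1_{loc}(\R^2)$. By Lemma \ref{l_cc}, $U^h\to U^0$ a.e.\ along a sequence $h\to0$.

The limit vanishes outside $P$. In $P$ it satisfies $r_+\ge K/\vartheta$ and, by Fatou's lemma, the integral bound of Lemma \ref{l_half}. By the choice of $x_1$, $\dv(F(U^0)\one_P)=\alpha(x_1)\sigma$. The inequality $\dv F(U^0)\le0$ in $\R^2$ then says that $\alpha(x_1)\le\eta(0)-p\psi(0)$. These relations extend from rational to all $K'$ by continuity. Lemma \ref{l_half} now gives $\alpha(x_1)=0$ for $F=F_K^-$.
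\end{proof}

A first consequence is that both Riemann invariants have the expected order of magnitude from below.

\begin{lem}\label{l_pos}
We have $r_\pm\ge ct^{-1/3}$ a.e.\ in $D$.
\end{lem}
\begin{proof}
Let $K>0$. By Lemmas \ref{l_geo} and \ref{l_refl}, and the mirror image of (\ref{out}), we have $\dv(F_K^-\one_D)\le0$ in the whole strip $\{0<t<cK^{-3}\}$. So $\int_\R\eta_K^-\one_D\,dx$ is essentially nonincreasing there. By (\ref{b1}) and (\ref{spread}) it is at most $CK^2t^{2/3}$, and hence it vanishes. Thus $r_-\ge K$ a.e.\ in $D\cap\{t<cK^{-3}\}$, and likewise for $r_+$.
\end{proof}

\section{Identification of the limit. Proofs of Theorems \ref{t1} and \ref{t2}}\label{s6}
\subsection{Two monotonicity properties}
Fix $\bar U\in\C\setminus\{0\}$. By (\ref{dR}) and Lemma \ref{l_R}, the set $\mathcal B(\bar U)=\{r_+=\bar r_+,\ r_-\ge\bar r_-\}$ is the forward orbit of $\bar U$ under
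\[
\dot q=-1,\qquad\dot\rho=\beta_+ .
\]
Along it, using $\beta_+^2+(n-1)q\beta_+=\rho$, we find
\begin{equation}\label{orb}
\dot e=-\lambda_-,\qquad\dot\lambda_+=\frac{(n-1)\beta_+-\beta_-}{\beta_++\beta_-},\qquad\rho-\bar\rho\asymp\sqrt\rho\,(\bar q-q).
\end{equation}
The slope of a $\lambda_+$-characteristic in the $(x,w)$-plane is $j=\frac e{\lambda_+}-q$. Part (ii) below says that it increases with $r_-$.

\begin{lem}\label{l_mono}
There are $c_0,c>0$, depending only on $g$, such that the following hold.\\
(i) If $U\succeq\bar U$, and $\lambda=0$ or $|\lambda-\bar q|\le c_0\sqrt{\bar\rho}$, then $e-\bar e-\lambda(q-\bar q)\ge c(\rho-\bar\rho)$.\\
(ii) If $g\le\frac32$ and $U\in\mathcal B(\bar U)$, then $\lambda_+(j-\bar j)\ge c(\rho-\bar\rho)$.
\end{lem}
\begin{proof}
(i) By symmetry we may assume $q\le\bar q$. Along $\mathcal B(\bar U)$, the derivative of $e-\lambda q$ is $\lambda-\lambda_-=\beta_-+\lambda-q$. For small $c_0$ this is at least $c\sqrt\rho\ge c\dot\rho$ in both cases. So (i) holds on $\mathcal B(\bar U)$. A general $U$ is reached from the point of $\mathcal B(\bar U)$ with the same $q$ by increasing $\rho$, which increases $e$ by the same amount.

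(ii) By (\ref{orb}),
\[
\frac{dj}{d(-q)}=\frac{E}{\lambda_+^2(\beta_++\beta_-)},\qquad E=\lambda_+(\beta_++\beta_-)^2-e\big((n-1)\beta_+-\beta_-\big).
\]
Let $b=\beta_-/\beta_+$. If $b\ge n-1$, clearly $E>0$. Otherwise $e\le\beta_+\beta_-$ gives
\[
\frac{(n-1)E}{\beta_+^3}\ge(b+n-2)(1+b)^2-(n-1)b(n-1-b)=b^3+(2n-1)b^2-(n-2)^2b+n-2 .
\]
For $2\le n\le5$ we have $(n-2)^3\le4(2n-1)$, so the last three terms have a nonnegative sum, and again $E>0$. By homogeneity, the derivative of $j$ along $\mathcal B(\bar U)$ has a positive lower bound. Hence $j-\bar j\ge c(\bar q-q)$, and (\ref{orb}) gives the claim.
\end{proof}

\subsection{Self-similar barriers}
For $a>0$ let
\[
W^a(x,t)=\frac13\Big(a^{4/3}t^{1/3}-\frac{x^2}t\Big)=aW^1(x,at),
\]
and let $V^a(x,t)$ be the state with
\[
q=-W^a_x=\frac{2x}{3t},\qquad e=W^a_t=\frac19a^{4/3}t^{-2/3}+\frac34q^2=q^2+\frac{W^a}{3t}.
\]
This is a smooth solution of (\ref{hyp}) in $\R\times(0,\infty)$, with values in the interior of $\C$. Its mass in $\{W^a>0\}=\{|x|<(at)^{2/3}\}$ is $a^2M_1$, where $M_1=\frac4{27}(3+2g)$.

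Unless $x=0$ and $w\le0$, the equation $W^a(x,\tau)=w$ has a unique solution $\tau=\tau^a(x,w)$, which is smooth. Our barriers are
\[
\Phi_\pm(a,x,w)=r_\pm\big(V^a(x,\tau^a(x,w))\big).
\]

\begin{lem}\label{l_phi}
We have $\partial_w\Phi_\pm<0$, and $\partial_x\Phi_++j\,\partial_w\Phi_+=0$ with $j$ evaluated at $V^a(x,\tau^a)$. For $w\ge0$, we have $\partial_a\Phi_\pm>0$, and $a\mapsto\Phi_\pm$ maps $(0,\infty)$ onto itself. For $w=0$ and $x<0$, we have $\Phi_+=\vartheta\Phi_-$.
\end{lem}
\begin{proof}
By (\ref{dR}), the solution $V^a$ satisfies
\[
t\beta_+^\kappa\,\partial_tR_+=t(e_t-\lambda_-q_t)=-\big(\tfrac23e+\beta_-q\big).
\]
This is negative for $q\ge0$. For $q<0$, normalize $q=-1$. Then $\beta_->\frac12$ in the interior of $\C$, and $e=\beta_-(\beta_-+1)+g(2\beta_--1)>\frac32\beta_-$. So it is negative again, and $\partial_w\Phi_+<0$.

The identity for $\Phi_+$ states that $r_+$ is constant along the characteristics of $V^a$. The claims concerning $a$ follow from $\Phi_\pm(a,x,w)=a\Phi_\pm(1,x,w/a)$. The last claim is Lemma \ref{l_R} (iii).
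\end{proof}

By Lemmas \ref{l_lim} and \ref{l_supp}, the points $(t^{-2/3}x,t^{-1/3}w(x,t))$ with $(x,t)\in\overline D$ and $t>0$ lie in a compact subset of $\{w\ge0\}\setminus\{0\}$. So for $a$ in a compact subset of $(0,\infty)$, we have $\tau^a\asymp t$ and $\Phi_\pm\asymp t^{-1/3}$ in $D$.

Define $a_\pm(x,t)$ in $D$ by $r_\pm(U)=\Phi_\pm(a_\pm,x,w)$. By Lemma \ref{l_pos},
\[
a_*:=\operatorname*{ess\,inf}_D\ \min\{a_+,a_-\}\in(0,\infty).
\]
Write $\tau=\tau^{a_*}$ and $W=W^{a_*}$. Let $\ell(x,t)=\tau(x,w(x,t))-t$ be the time by which $w$ is ahead of $W$. Any mass not accounted for by the best barrier makes this lead uniformly positive.

\begin{lem}\label{l_lead}
Either $M=a_*^2M_1$, $w=W_+$ and $U=V^{a_*}\one_{\{W>0\}}$, or there is $\delta>0$ such that $\ell\ge\delta t$ in $D$.
\end{lem}
\begin{proof}
Put $\bar U=V^{a_*}(x,t+\ell)$. Then a.e.\ in $D$ we have $U\succeq\bar U$ and
\begin{equation}\label{ell}
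\ell_t+\lambda\ell_x=\frac{e-\bar e-\lambda(q-\bar q)}{\bar e}\qquad\text{for all }\lambda\in\R .
\end{equation}

\emph{Step 1: the mass balance.} Let $\mathcal M(x,t)$ be the integral from $0$ to $x$ of the density of $V^{a_*}(\cdot,t)$. Then
\[
\frac d{dx}\mathcal M(x,t+\ell)=\bar\rho+\mu(q-\bar q),\qquad\mu:=\frac{\bar\rho\bar q}{\bar e}.
\]
At the ends of the interval $D_t=\{x:(x,t)\in D\}$ we have $\mathcal M(x,t+\ell)=\pm\frac12a_*^2M_1$. Since $\bar e\ge\bar q^2$, we have $\bar\rho/\bar e\le1+g\le n-1$, so $\mu$ lies between $0$ and $\bar\beta_--\bar\beta_+$. By Lemma \ref{l_R} (i), for a.e.\ $t$,
\begin{equation}\label{mass}
M-a_*^2M_1=\int_{D_t}\big(\rho-\bar\rho-\mu(q-\bar q)\big)\,dx\asymp\int_{D_t}(\rho-\bar\rho)\,dx\ge0 .
\end{equation}
If $M=a_*^2M_1$, then $U=\bar U$, so $\ell$ is constant in the connected set $D$. As $|\ell|\le Ct$, it vanishes, and the first alternative holds. From now on let $M>a_*^2M_1$.

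\emph{Step 2: propagation of the lead.} Let $h\in\R$, and consider a $C^1$ curve $x(s)=y(s)(a_*s)^{2/3}$, $s>\max\{0,h\}$, with $|y|<1$ and $|sy'|\le c_0/4$. We claim that once
\begin{equation}\label{prop}
w(x(s),s-h)\ge W(x(s),s)
\end{equation}
holds for some $s$, it holds for all larger $s$.

Indeed, at a point of equality we are in $D$, $\ell=h$, and $|x'-\bar q|\le\frac34c_0\sqrt{\bar\rho}$. By (\ref{ell}), Lemma \ref{l_mono} (i) and continuity of $\bar U$, we have $\ell_t+\lambda\ell_x\ge0$ a.e.\ near this point, for all $\lambda$ near $x'$. So the continuous function $\ell$ is nondecreasing along short chords of the curve, and (\ref{prop}) persists.

For $h<0$ and constant $y$, (\ref{prop}) holds for small $s$, because $w(0,-h)>0$. Letting $h\uparrow0$ gives $w\ge W$, that is, $\ell\ge0$.

\emph{Step 3: conclusion.} By (\ref{ell}), Lemma \ref{l_mono} (i) with $\lambda=0$, and (\ref{mass}), we have $\int_{D_t}\ell_t\,dx\ge ct^{2/3}$. Since $\ell\ge0$, it follows that $\int_{D_t}\ell\,dx\ge ct^{5/3}$. So for each $t_0>0$ there is $x_0\in D_{t_0}$ with $h:=\ell(x_0,t_0)\asymp t_0$.

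Let $t=Nt_0$, with a fixed $N$ so large that $\ln\frac{t+h}{t_0+h}\ge\frac8{c_0}$. Every point $(x,t+h)$ with $W>0$ is joined to $(x_0,t_0+h)$ by a curve as in Step 2, with $y$ affine in $\ln s$. Hence $w(\cdot,t)\ge W(\cdot,t+h)$, which means that $\ell\ge h\ge\delta t$ on $D_t$.
\end{proof}

\subsection{Improvement of the barrier}
A uniformly positive lead would allow us to raise the barrier, contrary to the definition of $a_*$.

\begin{lem}\label{l_touch}
If $g\le\frac32$, the second alternative in Lemma \ref{l_lead} cannot occur.
\end{lem}
\begin{proof}
Suppose that $\ell\ge\delta t$ in $D$.

\emph{Step 1: a contact point.} For small $\gamma>0$ and $0<\gamma'\le\gamma^2$, let
\[
Y(x,t,w)=\frac{\gamma t}{\tau(x,w)}+\gamma'\ln\Big(t+\frac1t\Big),\qquad b=\operatorname*{ess\,inf}_D\big(\min\{a_+,a_-\}+Y\big).
\]
Functions of $(x,t,w)$ are evaluated at $w=w(x,t)$. Since $t\le\tau$, we can choose $\gamma'$ so small that $b\le a_*+2\gamma$. As $Y\to\infty$ for $t\to0$ and for $t\to\infty$, the value $b$ is the essential lower limit at some $z_0=(x_0,t_0)\in\overline D$ with $t_0>0$. Then
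\[
a_0:=b-Y(z_0)\in[a_*,a_*+2\gamma].
\]
Near $z_0$ define the smooth functions $\varphi_\pm(x,t,w)=\Phi_\pm(b-Y,x,w)$. Then $r_\pm\ge\varphi_\pm$ a.e.\ in $D$ near $z_0$, and $\ur_\pm(z_0)=\varphi_\pm(z_0)$ for at least one sign. After a reflection, if necessary, we may assume that
\begin{equation}\label{act}
\ur_+(z_0)=\varphi_+(z_0)=:K_0,\qquad\text{and}\qquad\ur_-(z_0)>\varphi_-(z_0)\ \text{ if }z_0\in\Gamma_- .
\end{equation}
Indeed, a contact of $r_-$ on $\Gamma_-$ is reflected into a contact of $r_+$ on $\Gamma_+$.

In a fixed neighborhood $Q$ of $z_0$ we then have
\begin{equation}\label{sub}
\dv(F_K^+\one_D)\le0\qquad\text{for all $K$ near }K_0 .
\end{equation}
For $z_0\notin\Gamma_-$ this is (\ref{out}). For $z_0\in\Gamma_-$, Lemma \ref{l_phi} and (\ref{act}) give $\vartheta\ur_-(z_0)>K_0$, and the mirror image of Lemma \ref{l_refl} applies.

\emph{Step 2: a strict inequality at the contact point.} For a state $U$ and $\lambda\in\R$ put
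\[
\D_{U,\lambda}=\partial_t+\lambda\partial_x+(e-q\lambda)\partial_w .
\]
Let $\bar U$ be the state with $\bar r_\pm=\varphi_\pm(z_0)$, that is, $\bar U=V^{a_0}(x_0,\tau^{a_0})$. We claim that for small $\gamma$, at $z_0$,
\begin{equation}\label{strict}
\partial_w\varphi_+<0\qquad\text{and}\qquad\D_{U,\lambda_+(U)}\,\varphi_+<0\quad\text{for all }U\in\mathcal B(\bar U).
\end{equation}
The logarithm in $Y$ enters only through the scale-invariant bound $|t\,\partial_t\ln(t+\frac1t)|\le1$. So we may rescale to $t_0=1$, and then all constants below are independent of $z_0$ and $\gamma$.

First, $\partial_w\varphi_+\le-c+C\gamma$. Next write $\D=\D_{U,\lambda_+(U)}$. By Lemma \ref{l_phi} and Lemma \ref{l_mono} (ii),
\[
\D\varphi_+=\lambda_+(j-\bar j)\,\partial_w\Phi_+-\partial_a\Phi_+\,\D Y\le-c(\rho-\bar\rho)-\partial_a\Phi_+\,\D Y .
\]
The state $U_*=V^{a_*}(x_0,\tau)$ is within $C\gamma$ of $\bar U$, and $\D\tau=(e-\lambda_+(q-q_*))/e_*$. By (\ref{orb}), $|\D\tau-1|\le C(\rho-\bar\rho+\gamma)$. Since $\tau\ge1+\delta$,
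\[
\D Y\ge\gamma\,\frac{\tau-\D\tau}{\tau^2}-\gamma'\ge c\delta\gamma-C\gamma(\rho-\bar\rho)-C\gamma^2 .
\]
Thus $\D\varphi_+\le-(c-C\gamma)(\rho-\bar\rho)-c\delta\gamma+C\gamma^2$, which proves (\ref{strict}). We now fix such $\gamma$ and $\gamma'$.

\emph{Step 3: the contradiction.} Let $\tilde\varphi=\varphi_+-|z-z_0|^2$, and let $0\le\zeta\in C_c^\infty(Q)$ equal $1$ near $z_0$. For small $h>0$, test (\ref{sub}) with
\[
K=K_0+h,\qquad\Theta=\zeta\,(\tilde\varphi-K_0+h)_+ .
\]
Almost everywhere in $E_h=D\cap\{\Theta>0\}\cap\{\eta_K^+>0\}$ we have
\begin{equation}\label{near}
\varphi_+\le r_+<K<\tilde\varphi+2h,\qquad r_-\ge\varphi_- .
\end{equation}
In particular $|z-z_0|^2<2h$, so $\zeta=1$ there, and (\ref{sub}) becomes
\begin{equation}\label{int}
\iint_{E_h}\eta_K^+\ \D_{U,\lambda_K}\tilde\varphi\ge0 .
\end{equation}
We claim that for small $h$, $\D_{U,\lambda_K}\tilde\varphi<0$ for all $z$ and $U$ obeying (\ref{near}). Otherwise there are counterexamples $(z_i,U_i)$ with $h_i\to0$, and then $z_i\to z_0$. If $\rho_i\to\infty$ along a subsequence, the expression tends to $-\infty$, by (\ref{b2}) and $\partial_w\varphi_+<0$. If instead $U_i\to U$, then $U\in\mathcal B(\bar U)$. The intervals $\{f^+<\xi\}$ then shrink to the minimizer of $f^+(U,\cdot)$, so $\lambda_K\to\lambda_+(U)$, contradicting (\ref{strict}).

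By (\ref{int}), $E_h$ is therefore a null set. Since $\Theta(z_0)>0$, this gives $\ur_+(z_0)\ge K_0+h$, contrary to (\ref{act}).
\end{proof}

It only remains to pass from convergence in space-time to convergence at a fixed time.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $a=\sqrt{M/M_1}=A^{3/2}$. By Lemmas \ref{l_lead} and \ref{l_touch}, every limit in Lemma \ref{l_lim} is given by $w=(W^a)_+$ and $U=V^a\one_{\{W^a>0\}}$. So the whole family converges, and the claim on $w$ follows on taking $\eps=t^{-1/3}$.

Let $K>0$, and let $0\le\zeta\in C_c^\infty((-A,A))$ be supported where $r_\pm(V^a(\cdot,1))>K$. By Lemmas \ref{l_ent} and \ref{l_bd},
\[
\int_\R\zeta\,\eta_K^\pm(U_\eps(\cdot,1))\le\frac1h\int_{1-h}^1\int_\R\zeta\,\eta_K^\pm(U_\eps)+Ch ,
\]
with $C$ independent of $\eps$ and $h$. Letting $\eps\to0$ and then $h\to0$, we see that the left side tends to zero.

Hence any Young measure $(\nu_x)$ of $U_\eps(\cdot,1)$ is supported in $\{U\succeq V^a(x,1)\}$ for a.e.\ $x\in(-A,A)$. But $\int_\R\int\rho\,d\nu_x\,dx\le M$, and $V^a(\cdot,1)$ already has mass $M$ in $(-A,A)$. By Lemma \ref{l_R} (i), $\nu_x$ is the Dirac mass at $V^a(x,1)$ for a.e.\ $|x|<A$, and at $0$ for a.e.\ $|x|>A$.

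So $U_\eps(\cdot,1)$ converges locally in measure. As the masses agree, $\rho_\eps(\cdot,1)$ converges in $L^1(\R)$. Since $q_\eps^2\le4k\rho_\eps$, $q_\eps(\cdot,1)$ converges in $L^2(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Theorem \ref{t2} with $g=\frac1\chi$, $\rho=\chi u$ and $w=-\chi\ln v$. Then (\ref{init}) is equivalent to (\ref{init2}), and $M=\chi\int_\R u_0$.
\end{proof}

\end{document}
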